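\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Asymptotic states of an ideal gas]{Dimension and regularity of the asymptotic states of an ideal gas surrounded by vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal gas expanding into vacuum in $\rr^n$ acquires a limiting distribution of velocities $\mu$. For affine motions, $\mu$ fills a possibly degenerate ellipsoid. We study $\mu$ for all weak solutions with finite mass, finite moment of inertia, and nonincreasing energy, without smallness or symmetry. Its Hausdorff dimension is at least $\min\{n,2/(\gamma-1)\}$, where $\gamma$ is the adiabatic index. For $n=2,3$, this bound is attained for every $\gamma$, and fractal states occur as soon as $\gamma>1+2/n$. A surface of dimension $d<n$ can carry mass if and only if $\gamma>1+2/d$. In that case, every analytic $d$-dimensional disk is the rescaled limit of a classical solution with a physical vacuum boundary. For $\gamma<1+2/n$, isentropic expansion is regularizing: however rough the flow, the limiting pressure has a positive fractional derivative, and a full derivative if $\gamma\le1+1/(2n)$. For $n=2,3$, this effect is shown to disappear at $\gamma=1+2/n$.
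\end{abstract}

\maketitle

\section{Introduction}

We shall consider a finite mass of ideal gas, with adiabatic index $\gamma>1$, moving freely in $\rr^n$. Its density $\rho$, momentum $m=\rho u$, and pressure $p$ satisfy
\begin{equation}\label{euler}
\partial_t\rho+\dv m=0,\qquad \partial_tm+\dv\Big(\frac{m\otimes m}{\rho}\Big)+\nabla p=0,
\end{equation}
together with an energy condition. The gas spreads at a linear rate, and the rescaled density $t^n\rho(t,t\xi)$ tends to a probability measure $\mu$. We call $\mu$ the \emph{asymptotic state} of the flow. Our aim is to find out which asymptotic states are possible.

Sideris \cite{Sideris-2017} studied this question for the affine motions $x=A(t)y$ in three dimensions, where \eqref{euler} reduces to a system of ODEs. He constructed motions with $A(t)-A_0-tA_1\to0$, in which $A_1$ has rank 3 if $\gamma>4/3$, rank 2 if $\gamma>2$, or rank 1 if $\gamma>3$. The rescaled fluid domain then becomes an egg, a pancake, or a sausage. He also proved that only eggs occur when $4/3<\gamma<2$. Affine motions form a finite-dimensional family and contain no shocks, so it is not clear how much of this picture belongs to the PDEs.

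We shall see that the thresholds $\gamma=2$ and $\gamma=3$ are two instances of a law obeyed by every flow of finite energy and inertia:
\[
\dim\mu\ge\min\Big\{n,\frac2{\gamma-1}\Big\}.
\]
This is proven in Theorem \ref{dimension}, for weak solutions of any size, isentropic or not. The same theorem shows that no $d$-dimensional surface, $d<n$, receives any mass when $\gamma\le1+2/d$.

The law is sharp in two senses. If $\gamma>1+2/d$, then pancakes and sausages of arbitrary curved analytic shape are limits of classical solutions of the physical vacuum free boundary problem, see Theorem \ref{classical}. Among weak solutions, for $n=2,3$, the non-integer dimensions allowed by the law occur as well, see Theorem \ref{fractal}. In particular, a $d$-regular measure with $0<d<n$ is an asymptotic state if and only if $\gamma>1+2/d$. In three dimensions, singular states thus appear as soon as $\gamma>5/3$, although affine motions show none for $5/3<\gamma<2$.

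Below the index $1+2/n$, the restriction on $\mu$ is of a different kind. The a priori bounds place $\mu=\rho_\infty$ in $L^\gamma$, but most densities in $L^\gamma$ cannot be reached. We shall show in Theorem \ref{regularity} that for every isentropic weak solution, the limiting pressure $\rho_\infty^\gamma$ has
\[
\min\Big\{1,\frac{2-\kappa}{3\kappa}\Big\},\qquad\kappa=n(\gamma-1),
\]
derivatives in $L^1$. No regularity of the flow is assumed at any finite time. At $\gamma=1+2/n$, there is no such gain, again by Theorem \ref{fractal}. The main tool is Lemma \ref{convexity}, which extends the virial identity: along any isentropic weak solution, the maximal correlation of $\rho(t)$ with a fixed density is a convex function of time, with a quantitative lower bound on its second derivative.

The results have the following limits. We do not address the existence of weak solutions for given data. The flows of Theorem \ref{fractal} come from convex integration, and they satisfy the energy inequality only in integrated form. We do not know whether a classical solution can have a fractal state, nor whether the exponent in Theorem \ref{regularity} is optimal.

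Global smooth expanding solutions were found by Serre \cite{Serre-1997} and Grassin \cite{Grassin}. With a physical vacuum boundary, nondegenerate affine motions were shown to be stable by Had\v zi\'c and Jang \cite{HJ} for $\gamma\le5/3$, and by Shkoller and Sideris \cite{SS} for larger $\gamma$. See also \cite{RHJ} for variable entropy and \cite{PHJ} for small densities. These solutions expand in all directions.

For general flows, the decay of the internal energy follows from the virial identity, see Chemin \cite{Chemin} and Sideris \cite{Sideris-2014}. Serre \cite{Serre-2018}, \cite{Serre-2021} obtained space-time dispersive estimates for weak solutions. The closest earlier work is that of Carles, Carrapatoso, and Hillairet \cite{CCH}. They proved that the rescaled density of a weak solution converges weakly to some profile, and that many different profiles occur. Lemma \ref{spread} below is a version of their convergence result.

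Lemma \ref{convexity} has two antecedents. Carrillo, Choi, and Tse \cite{CCT} estimated the second derivative of the Wasserstein distance along sufficiently regular solutions of damped Euler equations. Serre \cite{Serre-2018} tested positive divergence-free tensors against the convex potentials of optimal transport. The Lyapunov function in Lemma \ref{decay} is of a type used for ODEs with vanishing damping, see \cite{ACR}.

\section{Notation}

We set
\[
\kappa=n(\gamma-1),\qquad d_*=2/(\gamma-1).
\]
The conditions $\gamma>1+2/n$, $\kappa>2$, and $d_*<n$ are equivalent.

Probability measures are always assumed to have finite second moments, and they are identified with their densities when these exist. The quadratic Wasserstein distance is $W$. The internal energy of a density is
\[
\uu(\nu)=\frac1{\gamma-1}\int\nu^\gamma\,dx,
\]
and $\uu=+\infty$ on measures without a density. This functional is lower semicontinuous with respect to $W$.

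The centered Gaussian density with covariance $L^2I$ is $g_L$. For $F\subset\rr^n$, we write $F^r$ for its $r$-neighborhood, $|F|$ for its Lebesgue measure, and $\dim F$ for its Hausdorff dimension. We put $\dim\mu=\inf\{\dim F:\mu(F)>0\}$. The constants implied by $\lesssim$ and $\oo(\cdot)$ may depend on $n$, $\gamma$, and the flow under consideration.

\section{Spreading of General Flows}

\subsection{Flows}
A \emph{flow} is a distributional solution $(\rho,m,p)$ of \eqref{euler} on $(T,\infty)\times\rr^n$, for some $T\ge1$, with $\rho\ge0$, with $m=0$ where $\rho=0$, and with the following properties.
\begin{enumerate}
\item The mass is $\int\rho\,dx=1$, and $X(t)=\frac12\int|x|^2\rho\,dx$ is locally bounded.
\item The energy
\[
E(t)=\int\Big(\frac{|m|^2}{2\rho}+\frac p{\gamma-1}\Big)dx
\]
agrees almost everywhere with a bounded nonincreasing function.
\item There is a constant $c_0>0$ such that $p\ge c_0\rho^\gamma$.
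\end{enumerate}
The flow is \emph{isentropic} if $p=\rho^\gamma$. For the full Euler system, $E$ is constant, and (3) says that the specific entropy is bounded below. The normalization of the mass can be arranged by a dilation of $(t,x)$.

We shall use the following fact, \cite[Theorem 8.3.1]{AGS}. A family of probability densities satisfying $\partial_t\rho+\dv m=0$ has a $W$-continuous representative, and its speed in the metric $W$ is at most $(\int|m|^2/\rho\,dx)^{1/2}$, provided this quantity is locally integrable. We always take this representative.

\subsection{The Asymptotic State}
Define
\[
f(t,\xi)=t^n\rho(t,t\xi),\quad
\kk(t)=\frac12\int\rho\Big|u-\frac xt\Big|^2dx,\quad
\pp(t)=\frac1{\gamma-1}\int p\,dx,
\]
and $H=\kk+\pp$. Note that $\uu(f(t))\lesssim t^\kappa\pp(t)$, with equality $\uu(f(t))=t^\kappa\pp(t)$ in the isentropic case.

\begin{lemma}\label{spread}
Every flow satisfies, in the sense of distributions,
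\begin{equation}\label{Hineq}
tH'\le-2\kk-\kappa\pp.
\end{equation}
Let $\kappa_*=\min\{\kappa,2\}$. There is a probability measure $\mu$ such that, for $t\ge T+1$,
\begin{equation}\label{basic}
W(f(t),\mu)\lesssim t^{-\kappa_*/2},\qquad\uu(f(t))\lesssim t^{\kappa-\kappa_*}.
\end{equation}
If $\kappa>2$, then also $\int_{T+1}^\infty t\,\pp(t)\,dt<\infty$.
\end{lemma}

\begin{proof}
Test \eqref{euler} with $\frac12|x|^2\chi(x/R)$ and its gradient, where $\chi$ is a cutoff, and let $R\to\infty$. This gives $X'=\int x\cdot m\,dx$ and $X''=\int|m|^2/\rho\,dx+\kappa\pp$. Therefore,
\begin{equation}\label{virial}
X''-2X'/t+2X/t^2=2\kk+\kappa\pp.
\end{equation}
Since $H=E-X'/t+X/t^2$ and $E'\le0$, we obtain \eqref{Hineq}. It follows that $t^{\kappa_*}H$ is nonincreasing. If $\kappa>2$, then $(t^2H)'\le-(\kappa-2)t\pp$, which gives the last statement.

The rescaled density solves $t\partial_tf+\dv J=0$, where $J(t,\xi)=t^n(m-\rho x/t)(t,t\xi)$ and $\int|J|^2/f\,d\xi=2\kk$. Hence,
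\begin{equation}\label{speed}
W(f(t_1),f(t_2))\le\int_{t_1}^{t_2}\sqrt{2\kk(t)}\,\frac{dt}t\lesssim t_1^{-\kappa_*/2}.
\end{equation}
This proves the existence of $\mu$ and the first bound in \eqref{basic}. The second holds for almost every $t$, and so for every $t$ by lower semicontinuity.
\end{proof}

\begin{remark}
Since $\kk\to0$, the measure $\mu$ is also the limit of the distribution of $u(t,\cdot)$ with respect to mass. For an affine motion, it is the image of the reference density under $A_1$.
\end{remark}

\subsection{Dimension}

\begin{theorem}\label{dimension}
Let $\mu$ be the asymptotic state of a flow.

If $\gamma\le1+2/n$, then $\mu$ has a density in $L^\gamma$.

If $\gamma>1+2/n$, then $\dim\mu\ge d_*$. Moreover, $\mu(F)=0$ for every Borel set $F$ such that $|F^r|\lesssim r^{n-d_*}$ as $r\to0$.

In particular, $\mu$ has no atoms, and if $1\le d<n$ and $\gamma\le1+2/d$, then $\mu$ vanishes on every Lipschitz image of $\rr^d$.
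\end{theorem}

\begin{proof}
If $\kappa\le2$, then $\uu(\mu)<\infty$, by \eqref{basic}.

Let $\kappa>2$. An optimal coupling of $f(t)$ and $\mu$ moves a mass of at most $W(f(t),\mu)^2/r^2$ by a distance $r$ or more. So by H\"older's inequality and \eqref{basic}, every Borel set $F$ satisfies
\begin{equation}\label{cover}
\mu(F)\lesssim\big(|F^r|^{\gamma-1}\,\uu(f(t))\big)^{1/\gamma}+(rt)^{-2}.
\end{equation}

Suppose that $\dim F<d<d_*$. Given a large integer $j_0$, cover $F$ by balls with radii $r_i\le2^{-j_0}$ and $\sum r_i^d\le1$. Let $F_j$ be the union of those with $2^{-j-1}<r_i\le2^{-j}$. There are $\oo(2^{jd})$ of them. Apply \eqref{cover} to $F_j$, with $r=2^{-j}$ and $t=j2^j$. Since $|F_j^r|\lesssim2^{-j(n-d)}$ and $\uu(f(t))\lesssim t^{\kappa-2}$, we get
\[
\mu(F_j)\lesssim\big(j^{\kappa-2}\,2^{-j(\gamma-1)(d_*-d)}\big)^{1/\gamma}+j^{-2}.
\]
The right-hand side is summable. Sum over $j\ge j_0$ and let $j_0\to\infty$ to find that $\mu(F)=0$.

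Next, suppose that $|F^r|\lesssim r^{n-d_*}$. By Lemma \ref{spread}, there are times $t_j\to\infty$ with $t_j^{2-\kappa}\,\uu(f(t_j))\to0$. Take $t=t_j$ and $r=R/t_j$ in \eqref{cover}. Since $(n-d_*)(\gamma-1)=\kappa-2$, the first term tends to zero as $j\to\infty$. Thus, $\mu(F)\lesssim R^{-2}$ for every $R$, and $\mu(F)=0$.

Finally, a Lipschitz image $F$ of a $d$-dimensional cube satisfies $|F^r|\lesssim r^{n-d}$, and $\gamma\le1+2/d$ means that $d\le d_*$.
\end{proof}

\section{Cauchy Problem at Infinity for Non-affine Motion}

We now construct classical solutions with prescribed, possibly degenerate, asymptotic behavior.

Let $\Omega\subset\rr^n$ be a bounded connected open set. Let $h_0$ be real analytic near $\overline\Omega$, with $h_0>0$ in $\Omega$, and with $h_0=0$, $\nabla h_0\ne0$ on $\partial\Omega$. Define $\rho_0$ on $\Omega$ by $h_0=\gamma\rho_0^{\gamma-1}/(\gamma-1)$, and assume that it has unit mass. In material coordinates, an isentropic motion $x(t,y)$ with reference density $\rho_0$ is a solution of
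\begin{equation}\label{lagr}
x_{tt}=-(Dx)^{-\top}\nabla_y\big(h_0\,(\det Dx)^{1-\gamma}\big).
\end{equation}
Suppose that $x$ is smooth up to the boundary and that $x(t,\cdot)$ is an orientation-preserving embedding of $\overline\Omega$. Then the density is $\rho_0/\det Dx$, and the enthalpy is $h_0(\det Dx)^{1-\gamma}$. The enthalpy vanishes on the free boundary with nonzero gradient, which is the physical vacuum condition. Extension by zero gives an isentropic flow with constant energy.

\begin{theorem}\label{classical}
Let $1\le d\le n$. Let $X_0$, $X_1$ be $\rr^n$-valued and real analytic near $\overline\Omega$, with $\rank DX_1\le d$. Assume that $x_\infty=X_0+tX_1$ satisfies
\begin{equation}\label{free}
\det Dx_\infty\gtrsim t^d,\qquad|x_\infty(t,y)-x_\infty(t,\bar y)|\gtrsim|y-\bar y|,
\end{equation}
for $y,\bar y\in\overline\Omega$ and $t\gg1$. Define
\[
q=\begin{cases}d(\gamma-1),&\text{if }d<n,\\ \kappa+1,&\text{if }d=n.\end{cases}
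\]
If $q>2$, then for some $T$, the system \eqref{lagr} has a smooth solution on $[T,\infty)\times\overline\Omega$ such that each $x(t,\cdot)$ is an orientation-preserving embedding, and
\begin{equation}\label{conv}
\|x-x_\infty\|_{C^j(\overline\Omega)}+t\|\partial_t(x-x_\infty)\|_{C^j(\overline\Omega)}\lesssim t^{2-q},\quad j=0,1,\dots
\end{equation}
Its asymptotic state is the image of $\rho_0$ under $X_1$.
\end{theorem}

\begin{proof}
Let $\Omega_r$ be the $r$-neighborhood of $\overline\Omega$ in $\mathbb C^n$, and let $|\cdot|_r$ be the supremum norm on $\Omega_r$. For small $r$, the minors of $DX_1$ of order $d+1$ vanish on $\Omega_r$. So $\det Dx_\infty$ is a polynomial in $t$ of degree at most $d$, and the cofactors have degree at most $\min\{d,n-1\}$. By \eqref{free}, there is an $r_0\in(0,1)$ such that on $\Omega_{2r_0}$, for $t\gg1$, the function $t^{-d}\det Dx_\infty$ is bounded and its real part has a positive lower bound. Therefore, $B=(Dx_\infty)^{-1}$ is $\oo(1)$ there if $d<n$, and $\oo(t^{-1})$ if $d=n$.

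Write $x=x_\infty+\zeta$ and $M=D\zeta$, so that $Dx=Dx_\infty(I+BM)$. Equation \eqref{lagr} becomes
\[
\zeta_{tt}=t^{-q}N,\qquad N=N_0(t,y,M)+N_1(t,y,M)\nabla M.
\]
By the preceding bounds and Cauchy's estimates, there is an $\eta>0$ such that $N_0$ and $N_1$ are holomorphic and bounded for $y\in\Omega_{r_0}$ and $|M|<2\eta$, uniformly for $t\gg1$.

We look for a solution of $\zeta(t)=\int_t^\infty\int_s^\infty\sigma^{-q}N\,d\sigma ds$. Put $\lambda=(q-2)/2$, $\tau=t^{-\lambda}$, and $Z=-t^{1+\lambda}\zeta_t$. In the variable $\tau$, we have $\zeta=\lambda^{-1}\int_0^\tau Z\,d\tau'$, and $Y=(M,Z)$ must satisfy
\begin{equation}\label{fixed}
M(\tau)=\frac1\lambda\int_0^\tau DZ\,d\tau',\qquad
Z(\tau)=\frac1\lambda\int_0^\tau\Big(\frac{\tau'}\tau\Big)^{1+1/\lambda}N\,d\tau'.
\end{equation}
We solve this by the weighted form of the Cauchy--Kovalevskaya argument, as in \cite{Caflisch}. For $\Lambda\gg1$, let $\omega(r,\tau)=r_0-r-\Lambda\tau$. On functions which are continuous in $\tau$ and holomorphic in $y$, define
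\[
\|Y\|=\sup\big\{|Y(\tau)|_r+\omega(r,\tau)^{1/2}|\nabla Y(\tau)|_r:\ r,\tau,\omega(r,\tau)>0\big\}.
\]
On the ball $\|Y\|\le\eta$, the integrand $\mathcal N(Y)=(DZ,N)$ satisfies
\[
|\mathcal N(Y)|_r\lesssim\omega^{-1/2},\qquad|\mathcal N(Y)-\mathcal N(\bar Y)|_r\lesssim\omega^{-1/2}\|Y-\bar Y\|,
\]
with constants independent of $\Lambda$. Cauchy's estimate on $\Omega_{r+\omega/2}$ gives the same bounds for the gradients, with $\omega^{-3/2}$ in place of $\omega^{-1/2}$. Since
\[
\int_0^\tau\omega(r,\tau')^{-1/2}d\tau'\le\frac2\Lambda,\qquad
\omega(r,\tau)^{1/2}\int_0^\tau\omega(r,\tau')^{-3/2}d\tau'\le\frac2\Lambda,
\]
the right-hand side of \eqref{fixed} is a contraction of the ball when $\Lambda$ is large.

The fixed point is real for real $y$, and it yields a smooth solution of \eqref{lagr}. For $\tau\le r_0/(2\Lambda)$, the function $N$ is bounded on $\Omega_{r_0/4}$. Thus, $Z=\oo(\tau)$ and $\zeta=\oo(\tau^2)$ there, which gives \eqref{conv}. For large $t$, the embedding property follows from \eqref{free} and \eqref{conv}. The last statement holds because $x/t\to X_1$ uniformly.
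\end{proof}

\begin{remark}
Let $d<n$, and let $\Phi$ be any analytic embedding of the closed unit ball of $\rr^d$ into $\rr^n$. Choose a suitably oriented analytic orthonormal frame $e_1,\dots,e_{n-d}$ normal to $\Phi$. On the unit ball $\Omega$ of $\rr^d\times\rr^{n-d}$, with $y=(y',y'')$, put
\[
X_1=\Phi(y'),\qquad X_0=\sum_jy''_je_j(y').
\]
Then $x_\infty$ parameterizes part of a tubular neighborhood of $t\Phi$, and \eqref{free} holds. So if $\gamma>1+2/d$, the curved disk $\Phi$ is the limit of the rescaled fluid domains of a classical solution. If $\gamma\le1+2/d$, it receives no mass from any flow, by Theorem \ref{dimension}.
\end{remark}

\begin{remark}
For $d=n$, the condition $q>2$ reads $\gamma>1+1/n$, and it is also necessary for \eqref{conv} with a decaying error. Indeed, $\pp\gtrsim t^{-\kappa}$ for any flow, since $f$ has bounded second moments. By \eqref{virial}, the quantity $X'-2X/t=\int\rho\,(x/t)\cdot(tu-x)\,dx$ tends to infinity if $\kappa\le1$. Then $x-tu$ is unbounded in $L^2(\rho)$.
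\end{remark}

\section{Fractal Asymptotic States}

In this section, $n=2$ or $3$. We first record a consequence of the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS}, in the form given by Chen, Vasseur, and Yu \cite{CVY}.

\begin{lemma}\label{ci}
Let $\rho>0$, $\bar m$, and $S=S^\top$ be smooth on $[T,\infty)\times\rr^n$, and suppose that
\begin{equation}\label{linear}
\partial_t\rho+\dv\bar m=0,\qquad\partial_t\bar m+\dv S=0.
\end{equation}
Assume that $R=S-\bar m\otimes\bar m/\rho-\rho^\gamma I$ is positive definite everywhere. Then there is a locally bounded $m$ such that $(\rho,m,\rho^\gamma)$ solves \eqref{euler} for $t>T$, and $|m|^2/\rho=\tr S-n\rho^\gamma$ almost everywhere.
\end{lemma}

\begin{proof}
Let $P$ be an open box in space-time. The convex integration lemma of \cite[Section 3]{CVY} applies to continuous subsolutions with positive density and positive definite stress $R$. It provides a bounded vector field $\tilde m$ and a bounded symmetric trace-free $\tilde S$, both vanishing outside $P$, such that $\dv\tilde m=0$ and $\partial_t\tilde m+\dv\tilde S=0$ in all of space-time, and
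\[
\frac{(\bar m+\tilde m)\otimes(\bar m+\tilde m)}\rho=\frac{\bar m\otimes\bar m}\rho+R+\tilde S\quad\text{a.e.\ in }P.
\]
Tile $(T,\infty)\times\rr^n$ by unit boxes, and add all of these perturbations to $\bar m$.
\end{proof}

\begin{theorem}\label{fractal}
Let $n\in\{2,3\}$. In each of the following cases, the probability measure $\mu$ is the asymptotic state of an isentropic flow with smooth positive density.
\begin{enumerate}
\item $\gamma>1+2/n$, and every ball $B_r$ of radius $r\le1/2$ satisfies
\begin{equation}\label{frost}
\mu(B_r)^{\gamma-1}\lesssim r^2|\log r|^{-3}.
\end{equation}
\item $\gamma=1+2/n$, and $\mu=wg_1$, where $w$ is any measurable function with $w_0\le w\le2w_0$, for some constant $w_0>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We superpose Gaussian clouds, of the kind introduced by Dyson \cite{Dyson}, whose centers move with velocities distributed according to $\mu$. Let $L(t)>0$ be smooth. For $v\in\rr^n$, set
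\[
g=g_{L(t)}(x-tv),\qquad V=v+\frac{L'}{L}(x-tv).
\]
The field $V$ transports $g$, and its acceleration is $(L''/L)(x-tv)=-LL''\nabla g/g$. Therefore,
\[
\rho=\int g\,d\mu(v),\quad\bar m=\int gV\,d\mu(v),\quad S=\int gV\otimes V\,d\mu(v)+LL''\rho I
\]
is a smooth solution of \eqref{linear}. Moreover,
\begin{equation}\label{R}
R=\rho\,\big[\Sigma+(LL''-\rho^{\gamma-1})I\big],
\end{equation}
where $\Sigma(t,x)\ge0$ is the covariance of $V$ under the probability measure $g\,d\mu(v)/\rho$. If $R>0$, then Lemma \ref{ci} gives a solution of \eqref{euler} with density $\rho$ and energy
\begin{equation}\label{energy}
E=\frac12\int|v|^2d\mu+\frac n2\big(L'^2+LL''\big)-\frac{\kappa-2}2\,\uu(\rho).
\end{equation}
Its rescaled density is $f=\mu*g_{L/t}$, which tends to $\mu$ if $L$ is bounded. It remains to choose a bounded $L$ so that $R>0$ and $E$ is nonincreasing.

In case (1), take $L=1+1/\log t$. As $t\to\infty$,
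\[
LL''=\frac{1+o(1)}{t^2\log^2t},\qquad\big(L'^2+LL''\big)'=-\frac{2+o(1)}{t^3\log^2t}.
\]
Divide the $v$-space into cubes of side $1/t$, and sum the Gaussian weights. By \eqref{frost}, this gives
\[
\uu(\rho)\lesssim\sup_x\rho^{\gamma-1}\lesssim\frac1{t^2\log^3t}.
\]
So $R>0$ for large $t$, by \eqref{R}. Since $L/t$ decreases, $t^\kappa\uu(\rho)=\uu(\mu*g_{L/t})$ is nondecreasing, by Young's inequality. Hence,
\[
-\frac d{dt}\uu(\rho)\le\frac\kappa t\,\uu(\rho)\lesssim\frac1{t^3\log^3t},
\]
and \eqref{energy} shows that $E'<0$ for large $t$.

In case (2), take $L$ constant. Then $V=v$, and $E$ is constant because $\kappa=2$. The measure $g\,d\mu(v)/\rho$ has density at least $1/2$ with respect to a Gaussian of covariance $L^2(L^2+t^2)^{-1}I$. A variance is the minimum of the second moments about all centers, so
\[
\Sigma\ge\frac{L^2}{2(L^2+t^2)}I.
\]
On the other hand, $w_0\le1$ and $\rho\le2g_{\sqrt{L^2+t^2}}$. Thus, $\rho^{\gamma-1}=\rho^{2/n}\le C(L^2+t^2)^{-1}$, with $C$ independent of $L$. It f�ollows that $R>0$ if $L$ is large.
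\end{proof}

\begin{remark}
By Frostman's lemma, every compact set of dimension greater than $d_*$ carries a measure satisfying \eqref{frost}. There are also Cantor sets of dimension exactly $d_*$ which carry one, since a logarithmic factor does not affect the dimension. So the bound in Theorem \ref{dimension} is attained for every $\gamma$.
\end{remark}

A probability measure is \emph{$d$-regular} if it has comp�act support and $\mu(B_r)\sim r^d$ for all balls of radius $r\le1$ centered on its support.

\begin{corollary}
Let $n\in\{2,3\}$, and let $0<d<n$ be real. A $d$-regular measure is the asymptotic state of a flow if and only if $\gamma>1+2/d$.
\end{corollary}

\begin{proof}
If $d(\gamma-1)>2$, then $\kappa>2$ and \eqref{frost} holds. Otherwise, $d\le d_*$. The support $F$ satisfies $|F^r|\lesssim r^{n-d}$, and so it is null for every asymptotic state, by Theorem \ref{dimension}.
\end{proof}

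\section{Regularity of Asymptotic States}

From now on, $n\ge1$ is arbitrary, and the flow is isentropic.

\subsection{Convexity of the Correlation}
The maximal correlation of two probability measures is
\[
C(\rho,\nu)=\frac12\Big(\int|x|^2d\rho+\int|y|^2d\nu-W(\rho,\nu)^2\Big).
\]
We recall the following facts, see \cite{Brenier}, \cite{McCann}, and \cite[Chapters 2 and 4]{Villani}. By duality, $C(\rho,\nu)$ is the minimum of $\int\varphi\,d\rho+\int\varphi^*d\nu$ over convex functions $\varphi$, where $\varphi^*$ is the Legendre transform. If $\rho$ and $\nu$ are densities, then the gradient of any minimizer pushes $\rho$ forward to $\nu$, and
\begin{equation}\label{MA}
\rho=\nu(\nabla\varphi)\det\nabla^2\varphi,\quad\rho\text{-a.e.}
\end{equation}
Here, $\nabla^2\varphi$ is the Alexandrov Hessian. Its trace is bounded above by the distributional Laplacian of $\varphi$.

\begin{lemma}\label{convexity}
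For every isentropic flow and every $\nu$ with $\uu(\nu)<\infty$,
\begin{equation}\label{Cineq}
\frac{d^2}{dt^2}C(\rho(t),\nu)\ge\kappa\,\uu(\rho(t))^{1+1/\kappa}\,\uu(\nu)^{-1/\kappa},
\end{equation}
in the sense of distributions.
\end{lemma}

\begin{proof}
By truncation, we may assume that $\nu$ has compact support. Let $S=m\otimes m/\rho+pI$. Convolve $\rho$, $m$, $S$, and $p$ with a nonnegative test function in $t$ and a Gaussian in $x$, keeping the same notation. The linear equations \eqref{linear} persist, with $m$ in place of $\bar m$. By Jensen's inequality, so do the inequalities
\begin{equation}\label{psd}
\begin{bmatrix}\rho&m^\top\\m&S-pI\end{bmatrix}\ge0,\qquad p\ge\rho^\gamma.
\end{equation}
Now $\rho$ is positive, $p$ is continuous, and all quantities are smooth in $t$. It is enough to prove \eqref{Cineq} in this case. For as the kernels shrink, $\rho(t)$ converges in $W$, locally uniformly in $t$, and we can apply the lower semicontinuity of $\uu$ and Fatou's lemma.

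For each $N$, choose points $y_1,\dots,y_N$ in a fixed ball, so that $\nu_N=N^{-1}\sum\delta_{y_i}\to\nu$. For $\psi\in\rr^N$ with $\sum\psi_i=0$, define
\[
\Phi(x,\psi)=\frac1N\log\sum_{i=1}^Ne^{N(x\cdot y_i-\psi_i)},\qquad
c_N(t)=\min_\psi\int\Phi(x,\psi)\rho(t,x)\,dx.
\]
The function $\Phi$ is jointly convex, and its derivatives of positive order are bounded. It exceeds $\max_i(x\cdot y_i-\psi_i)$ by an amount between $0$ and $N^{-1}\log N$. By duality, $c_N(t)-C(\rho(t),\nu_N)$ lies in the same interval. So $c_N(t)\to C(\rho(t),\nu)$, locally uniformly.

On the hyperplane $\sum\psi_i=0$, the integral defining $c_N$ is coercive and has a positive definite Hessian. Thus, the minimizer $\psi(t)$ is unique and smooth in $t$. Fix $t$, and put
\[
\Psi(\tau,x)=\Phi(x,\psi(t)+\tau\psi'(t)),\qquad\varphi_N(x)=\Psi(0,x).
\]
When we differentiate $c_N$ twice, the term containing $\psi''$ drops out, by minimality. Using \eqref{linear}, then \eqref{psd} and the convexity of $\Psi$, we find that
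\begin{equation}\label{cN}
c_N''(t)=\int\big(\rho\Psi_{\tau\tau}+2m\cdot\nabla\Psi_\tau+S:\nabla^2\Psi\big)\Big|_{\tau=0}dx\ge\int p\,\Delta\varphi_N\,dx.
\end{equation}

We pass to the limit with $t$ fixed. Since $\varphi_N^*(y_i)\le\psi_i(t)$, we have
\[
\int\varphi_N\rho\,dx+\int\varphi_N^*\,d\nu_N\le c_N(t).
\]
Adding a constant to $\varphi_N$ changes neither this nor \eqref{cN}, so we may assume that $\varphi_N(0)=0$, and hence $\varphi_N^*\ge0$. The $\varphi_N$ are uniformly Lipschitz. Any subsequence has a further subsequence converging locally uniformly to a convex function $\varphi$. Writing $\varphi^*$ as an increasing limit of maxima of finitely many affine functions, we see that $\int\varphi^*d\nu\le\liminf\int\varphi_N^*d\nu_N$. Therefore, $\varphi$ is a minimizer for $C(\rho(t),\nu)$.

The nonnegative measures $\Delta\varphi_N$ converge weakly to $\Delta\varphi$, and $p\ge\rho^\gamma$ is continuous. By \eqref{MA} and the inequality of arithmetic and geometric means,
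\[
\liminf\int p\,\Delta\varphi_N\,dx\ge n\int\rho^\gamma\Big(\frac\rho{\nu(\nabla\varphi)}\Big)^{1/n}dx=n\int A_1^{1+1/\kappa}A_2^{-1/\kappa}\rho\,dx,
\]
where $A_1=\rho^{\gamma-1}$ and $A_2=\nu(\nabla\varphi)^{\gamma-1}$. The means of $A_1$ and $A_2$ with respect to $\rho$ are $(\gamma-1)\uu(\rho)$ and $(\gamma-1)\uu(\nu)$. By Jensen's inequality, the last expression is at least the right-hand side of \eqref{Cineq}. This lower bound does not depend on the subsequence. The result now follows from \eqref{cN} and Fatou's lemma in $t$.
\end{proof}

\begin{remark}
Equality holds in \eqref{Cineq} for a spherically symmetric affine motion, when $\nu$ is its reference density.
\end{remark}

\subsection{Decay of the Excess Energy}
Assume from here on that $\kappa<2$, and write $\mu=\rho_\infty$. Put
\[
a=2-\kappa,\qquad\alpha=\min\{\kappa,a/3\}.
\]
We use the time variable $\sigma=\log t$, for $\sigma$ large, and primes now denote $d/d\sigma$. Define
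\[
k=t^\kappa\kk,\qquad U=\uu(f),\qquad G=k+U-\uu(\rho_\infty).
\]
By \eqref{Hineq}, $G$ has a nonincreasing representative, and by the lower semicontinuity of $\uu$, its limit is nonnegative. More precisely,
\begin{equation}\label{G}
G'\le-ak,\qquad G\ge0,\qquad\int_\sigma^\infty k\,ds\le\frac{G(\sigma)}a.
\end{equation}

For any $\nu$ with $\uu(\nu)<\infty$, let $D_\nu=\frac12W(f,\nu)^2$. Up to an additive constant, $D_\nu=X/t^2-C(\rho,\nu)/t$. So \eqref{virial} and \eqref{Cineq} give
\[
e^{\kappa\sigma}(D_\nu''+D_\nu')\le2k+\kappa U\big[1-(U/\uu(\nu))^{1/\kappa}\big].
\]
Since $\kappa(1-r^{-1/\kappa})\le\log r\le r-1$ for $r>0$, we conclude that
\begin{equation}\label{evi}
e^{\kappa\sigma}(D_\nu''+D_\nu')\le2k+\uu(\nu)-U.
\end{equation}

The dissipation in \eqref{G} acts only on the kinetic part of $G$. Inequality \eqref{evi} shows that the remaining part cannot dominate it for long.

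\begin{lemma}\label{decay}
We have $G\lesssim e^{-\alpha\sigma}$ and $W(f,\rho_\infty)^2\lesssim e^{-(\kappa+\alpha)\sigma}$.
\end{lemma}

\begin{proof}
Let $D=D_{\rho_\infty}$, and define
\[
\delta=e^{\kappa\sigma}D,\qquad j=e^{\kappa\sigma}D'=\delta'-\kappa\delta.
\]
By \eqref{speed}, the $\sigma$-derivative of $W(f,\rho_\infty)$ is at most $e^{-\kappa\sigma/2}\sqrt{2k}$ in absolute value. With \eqref{G} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{delta}
|j|\le2\sqrt{\delta k},\qquad(\sqrt\delta)'\ge\frac\kappa2\sqrt\delta-\sqrt k,\qquad\delta\le\frac G{a\kappa}.
\end{equation}
So it is enough to estimate $G$. From \eqref{evi}, we have $j'\le(\kappa-1)j+3k-G$.

Let $\beta=\alpha|\kappa+\alpha-1|$, and consider $\mathcal L=G+\alpha j-\beta\delta$. Then
\[
\mathcal L'+\alpha\mathcal L\le-(a-3\alpha)k-\beta(\kappa+\alpha)\delta+\big[\alpha(\kappa+\alpha-1)-\beta\big]j.
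\]
If $\kappa\ge1/2$, then $\alpha=a/3$ and $\kappa+\alpha\ge1$, so the right-hand side is $-\beta(\kappa+\alpha)\delta\le0$. If $\kappa<1/2$, then $\alpha=\kappa$, and the right-hand side is $-2(1-2\kappa)(k+\kappa^2\delta+\kappa j)\le0$, by \eqref{delta}. Therefore, with $b=\alpha\kappa+\beta$,
\begin{equation}\label{L}
\mathcal L=G+\alpha\delta'-b\delta\le Ce^{-\alpha\sigma}\quad\text{a.e.}
\end{equation}

Since $\mathcal L$ is not coercive, we proceed by iteration. Suppose that $G\lesssim e^{-\theta_0\sigma}$ for some $\theta_0\in[0,\alpha)$, which is true for $\theta_0=0$. Let $-\kappa/2\le\theta<\theta_0$, and set
\[
\Gamma(\sigma)=\int_\sigma^\infty e^{\theta s}G\,ds.
\]
Multiply \eqref{L} by $e^{\theta s}$ and integrate by parts to get
\[
\Gamma\le(\alpha\theta+b)\int_\sigma^\infty e^{\theta s}\delta\,ds+\alpha e^{\theta\sigma}\delta(\sigma)+C_\theta e^{(\theta-\alpha)\sigma}.
\]
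Note that $\alpha\theta+b>0$. By \eqref{delta}, the function $z=e^{\theta s/2}\sqrt\delta$ satisfies $z'\ge\frac12(\kappa+\theta)z-e^{\theta s/2}\sqrt k$ and tends to zero. Multiplying by $z$, integrating, and then using \eqref{G}, we obtain
\[
\int_\sigma^\infty e^{\theta s}\delta\,ds\le\frac4{(\kappa+\theta)^2}\int_\sigma^\infty e^{\theta s}k\,ds\le\frac{4\,(e^{\theta\sigma}G(\sigma)+\theta\Gamma)}{a(\kappa+\theta)^2}.
\]
Together with \eqref{delta}, these estimates yield
\[
\Gamma\le Q(\theta)\Gamma+C_1e^{\theta\sigma}G+C_\theta e^{(\theta-\alpha)\sigma},\qquad Q(\theta)=\frac{4\theta(\alpha\theta+b)}{a(\kappa+\theta)^2},
\]
where $C_1$ depends only on $\kappa$.

We claim that $Q(\theta)\le2/3$. It is nonpositive for $\theta\le0$ and increasing on $[0,\alpha]$, since $\alpha\le\kappa$. If $\kappa<1/2$, then $Q(\alpha)=1/a<2/3$. If $\kappa\ge1/2$, then $\alpha\le1/2$, and
\[
Q(\alpha)=\frac{4\alpha}3\cdot\frac{2(\kappa+\alpha)-1}{(\kappa+\alpha)^2}\le\frac23.
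\]

Since $e^{\theta\sigma}G=-\Gamma'$, we have shown that $\Gamma'+c\Gamma\lesssim e^{(\theta-\alpha)\sigma}$, with $c=1/(3C_1)$. Hence, $\Gamma\lesssim\exp(-\min\{c/2,\alpha-\theta\}\sigma)$. By the monotonicity of $G$,
\[
G(\sigma)\lesssim e^{-\theta\sigma}\Gamma(\sigma-1)\lesssim\exp(-\min\{\theta+c/2,\alpha\}\sigma).
\]
The choice $\theta=\theta_0-\min\{c/4,\kappa/2\}$ improves the exponent from $\theta_0$ to at least $\min\{\theta_0+c/4,\alpha\}$. As $c$ depends only on $\kappa$, we reach $\alpha$ after finitely many steps.
\end{proof}

\subsection{Regularity}
The next lemma converts this decay into a property of $\rho_\infty$ alone. Its internal energy cannot be lowered much by a short displacement of the mass.

\begin{lemma}\label{slope}
Let $\vartheta=2\alpha/(\kappa+\alpha)$. For every probability measure $\nu$,
\[
\uu(\rho_\infty)-\uu(\nu)\lesssim W(\nu,\rho_\infty)^\vartheta.
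\]
\end{lemma}

\begin{proof}
Let $\eta=W(\nu,\rho_\infty)$. We may assume that $\uu(\nu)<\infty$ and that $\eta>0$ is small. Choose $\sigma$ so that $e^{-(\kappa+\alpha)\sigma/2}=\eta$. On the interval $(\sigma,\sigma+1)$, we have $W(f,\rho_\infty)\lesssim\eta$, by Lemma \ref{decay}, and so $D_\nu\lesssim\eta^2$.

Test \eqref{evi} with a translate $\chi$ of a fixed bump function, nonnegative, of integral one, and supported in this interval. Move the derivatives onto $e^{\kappa s}\chi$, and use $U\ge\uu(\rho_\infty)-k$. By \eqref{G} and Lemma \ref{decay}, we get
\[
\uu(\rho_\infty)-\uu(\nu)\le3\int\chi k\,ds+Ce^{\kappa\sigma}\eta^2\lesssim e^{-\alpha\sigma}=\eta^\vartheta.\qedhere
\]
\end{proof}

\begin{theorem}\label{regularity}
Let $1<\gamma<1+2/n$. Let $\rho_\infty$ be the asymptotic state of an isentropic flow, and let $p_\infty=\rho_\infty^\gamma$.

If $\gamma\le1+1/(2n)$, then
\[
p_\infty\in W^{1,1}(\rr^n)\quad\text{and}\quad\int\frac{|\nabla p_\infty|^2}{\rho_\infty}\,d\xi<\infty.
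\]

If $\gamma>1+1/(2n)$, then
\[
\|p_\infty(\cdot+z)-p_\infty\|_{L^1}\lesssim|z|^{(2-\kappa)/(3\kappa)},\quad z\in\rr^n.
\]
\end{theorem}

\begin{proof}
The metric slope of $\uu$ at a density $\nu$ is
\[
|\partial\uu|(\nu)=\limsup_{\nu'\to\nu}\frac{(\uu(\nu)-\uu(\nu'))_+}{W(\nu,\nu')}.
\]
By \cite[Theorem 10.4.6]{AGS}, if the slope is finite, then $\nu^\gamma\in W^{1,1}$ and $\int|\nabla\nu^\gamma|^2/\nu=|\partial\uu|(\nu)^2$. When $\kappa\le1/2$, we have $\vartheta=1$, and the first statement follows from Lemma \ref{slope}.

Let $\kappa>1/2$, and put $\theta=\alpha/\kappa=(2-\kappa)/(3\kappa)<1$. For $h>0$, let $\nu_h$ minimize $\uu(\nu)+W(\nu,\rho_\infty)^2/(2h)$, and let $\eta=W(\nu_h,\rho_\infty)$. By minimality and Lemma \ref{slope},
\[
\eta^2/(2h)\le\uu(\rho_\infty)-\uu(\nu_h)\lesssim\eta^\vartheta.
\]
Since $\vartheta=2\theta/(1+\theta)$, this gives $\eta\lesssim h^{(1+\theta)/2}$ and $\eta^\vartheta\lesssim h^\theta$. Minimality also implies that $|\partial\uu|(\nu_h)\le\eta/h$, see \cite[Lemma 3.1.3]{AGS}. By the Cauchy--Schwarz inequality, it follows that
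\begin{equation}\label{grad}
\|\nabla\nu_h^\gamma\|_{L^1}\le\eta/h\lesssim h^{(\theta-1)/2}.
\end{equation}

By homogeneity and strict convexity,
\[
(r^{\gamma/2}-s^{\gamma/2})^2\lesssim\frac{r^\gamma+s^\gamma}2-\Big(\frac{r+s}2\Big)^\gamma,\quad r,s\ge0.
\]
Let $\bar\nu=(\nu_h+\rho_\infty)/2$. Then $W(\bar\nu,\rho_\infty)\le\eta$, and $\uu(\nu_h)\le\uu(\rho_\infty)$. A second application of Lemma \ref{slope} gives
\[
\|\nu_h^{\gamma/2}-\rho_\infty^{\gamma/2}\|_{L^2}^2\lesssim\uu(\rho_\infty)-\uu(\bar\nu)\lesssim h^\theta,
\]
and therefore $\|\nu_h^\gamma-p_\infty\|_{L^1}\lesssim h^{\theta/2}$. Combining this with \eqref{grad}, we obtain
\[
\|p_\infty(\cdot+z)-p_\infty\|_{L^1}\lesssim h^{\theta/2}+|z|\,h^{(\theta-1)/2}.
\]
The choice $h=|z|^2$ completes the proof.
\end{proof}

\begin{remark}
For $n=3$ and $\gamma=7/5$, the limiting pressure has $2/9$ of a derivative. For $\gamma\le7/6$, it cannot jump across a surface, whatever shocks the flow may contain. For $\gamma=5/3$, Theorem \ref{fractal} produces states with no positive regularity at all.
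\end{remark}

\begin{remark}
The same argument gives a rate of approach to the asymptotic state. Apply Lemma \ref{slope} to $(f(t)+\rho_\infty)/2$, and use $U\le\uu(\rho_\infty)+G$ and Lemma \ref{decay}. The result is $\|f(t)^{\gamma/2}-\rho_\infty^{\gamma/2}\|_{L^2}^2\lesssim t^{-\alpha}$, for almost every large $t$.
\end{remark}

\end{document}
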